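\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nL}[1]{\lVert #1\rVert_{L^2}}
\newcommand{\nH}[1]{\lVert #1\rVert_{\HH}}
\newcommand{\Jbr}[1]{\langle #1\rangle}

\begin{document}
\title[Elementary proof for the 2D Schr\"odinger-Poisson system]
{An elementary proof of global well-posedness for the two-dimensional
Schr\"odinger-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Masaki's theorem that the Schr\"odinger-Poisson
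system in the plane is globally well-posed in the energy space.
The point is that a function of finite energy generates a bounded force field.
Hence the nonlinearity, less its logarithmic part, is locally Lipschitz on the
energy space itself, and the norm of a solution obeys a linear differential
inequality. No dispersive estimate and no approximation by smooth solutions is
used, and the focusing and defocusing cases are treated together.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is the Cauchy problem
\begin{equation}\label{eq:oSP}
\left\{
\begin{aligned}
&i\partial_t u+\frac12\Delta u=\lambda Pu,\quad (t,x)\in\R^{1+2},\\
&P=-\frac1{2\pi}\log|x|*|u|^2,\\
&u(0)=u_0,
\end{aligned}
\right.
\end{equation}
with $\lambda\in\R$. The Newtonian potential $P$ grows logarithmically unless
$u=0$, so the right hand side is not a bounded perturbation of the free
equation. Masaki constructed local solutions for smooth data in \cite{Ma10}, and
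settled the global problem in \cite{Ma11} by moving the growing part of $P$ into
the linear operator. To recall his reduction, put $\Jbr{x}=(1+|x|^2)^{1/2}$,
\[
\ell(x)=\log\Jbr{x},\qquad \kappa=-\frac{\lambda}{2\pi},\qquad
A_m=\frac12\Delta-m\ell,
\]
and
\[
R(f,g)(x)=\kappa\int_{\R^2}\Bigl(\log\frac{|x-y|}{\Jbr{x}}\Bigr)
f(y)\overline{g(y)}\,dy .
\]
Then
\begin{equation}\label{eq:split}
\lambda P=\kappa\nL{u}^2\,\ell+R(u,u),
\end{equation}
and freezing the mass at its initial value leads to
\begin{equation}\label{eq:SP}
\left\{
\begin{aligned}
&i\partial_t u+A_mu=R(u,u)u,\qquad m=\kappa\nL{u_0}^2,\\
&u(0)=u_0.
\end{aligned}
\right.
\end{equation}
The energy space is $\HH=\{f\in H^1(\R^2);\ \sqrt{\ell}f\in L^2\}$. We give it
the Hilbert norm
\[
\nH{f}^2=\int_{\R^2}\bigl(|\nabla f|^2+(1+\ell)|f|^2\bigr)dx,
\]
which is equivalent to the norm of \cite{Ma11}. Throughout, $I$ is a time
interval containing $0$, and equations are understood in the sense of
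distributions. We shall reprove the main theorem of \cite{Ma11} and its
corollary.

\begin{theorem}\label{thm:main}
Let $\lambda\in\R$. For every $u_0\in\HH$, the problem \eqref{eq:SP} has a
solution $u\in C(\R;\HH)$. It is the only solution in $C(I;\HH)$ for any $I$,
and $u_0\mapsto u$ is continuous from $\HH$ to $C([-T,T];\HH)$ for any $T>0$.
Both $\nL{u(t)}$ and the energy
\begin{equation}\label{eq:energy}
E(t)=\frac12\nL{\nabla u(t)}^2
-\frac{\lambda}{4\pi}\iint(\log|x-y|)|u(t,x)|^2|u(t,y)|^2\,dx\,dy
\end{equation}
are independent of $t$.
\end{theorem}

\begin{corollary}\label{cor:main}
The same statements hold for \eqref{eq:oSP}.
\end{corollary}

The proof in \cite{Ma11} starts from the dispersive estimate of Fujiwara and
Yajima for subquadratic potentials (see \cite{Fu}), and runs a contraction
argument in weighted Strichartz spaces with the help of the
Hardy-Littlewood-Sobolev inequality. Conservation of energy is obtained by
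solving the equation again in a weighted $H^2$ space. The energy then gives an a
priori bound, by one argument for $\lambda<0$ and another for $\lambda>0$.
The later treatments known to us, \cite{MaH} and \cite{SYZ}, concern more
general nonlinearities and also rest on Strichartz estimates.

We replace these steps by the classical inequality
\begin{equation}\label{eq:Hardy}
\sup_{x\in\R^2}\int_{\R^2}\frac{|f(y)|^2}{|x-y|}\,dy\le 2\nL{f}\nL{\nabla f},
\end{equation}
whose proof is one integration by parts. It is used in three ways.
\begin{enumerate}
\item It shows that $R(u,u)\in W^{1,\infty}$. Such functions are multipliers of
$\HH$, so the contraction takes place in $C([-T,T];\HH)$.
\item Since $\nabla P$ is bounded, the kinetic and potential energies can be
differentiated separately along any solution in $C(I;\HH)$. The two derivatives
cancel.
\item For fixed mass, the bound on $\nabla P$ is linear in $\nL{\nabla u}$.
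Gronwall's lemma then gives global existence, with no reference to $E$ or to the
sign of $\lambda$.
\end{enumerate}
Besides this, we need only textbook facts on self-adjoint operators and Sobolev
spaces. We do not discuss the further results of \cite{Ma11} on power
nonlinearities and on the one-dimensional problem.
\smallbreak

Let us indicate where the ingredients come from. The reduction \eqref{eq:SP} is
Masaki's; an earlier study in the analogous weighted space on the line is
\cite{DR}. The fixed point scheme is Segal's \cite{Se}, and combining it with a
Hardy inequality is the classical approach to the Hartree equation in three
dimensions \cite{CG}. Carles \cite{Ca} observed that a potential with bounded
derivatives is harmless in $H^1$ whatever its sign. The formula \eqref{eq:comm}
and special cases of \eqref{eq:mass} below appear in \cite{Ca,Ma11}. Deriving
conservation laws from the integral equation, without approximate solutions, is
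an idea of Ozawa \cite{Oz}. Our splitting of the logarithm is a variant of the
one used for the stationary problem in \cite{St,CW}.
\smallbreak

Section \ref{sec:pre} contains the linear theory and the estimate of the
potential. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in
Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}
\subsection{Linear equation}
In this subsection $m$ is an arbitrary real number. Note that
$|\nabla\ell|\le1/2$. The first lemma is standard (see \cite[Section X.5]{RS2}
and \cite{Ba}); we include a proof for completeness.

\begin{lemma}\label{lem:L2}
The operator $A_m$ is essentially self-adjoint on $C_0^\infty(\R^2)$, and the
unitary operators $U_m(t)=e^{itA_m}$ on $L^2$ are strongly continuous in
$(m,t)$. For $z,F\in C(I;L^2)$, the equation $i\partial_tz+A_mz=F$ is equivalent
to
\begin{equation}\label{eq:Duhamel}
z(t)=U_m(t)z(0)-i\int_0^tU_m(t-s)F(s)\,ds,
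\end{equation}
and it implies
\begin{equation}\label{eq:L2id}
\frac{d}{dt}\nL{z}^2=2\Im\int F\overline{z}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $f\in L^2$ and $A_mf=\pm if$ as distributions; then
$f\in H^2_{\mathrm{loc}}$. Let $\chi_n=\chi(\cdot/n)$, where
$\chi\in C_0^\infty$ is real and $\chi(0)=1$. Multiply the equation by
$\chi_n^2\overline f$ and integrate. The real and imaginary parts give
\begin{align*}
\nL{\nabla(\chi_nf)}^2&=\nL{f\nabla\chi_n}^2-2m\int\ell|\chi_nf|^2dx=O(\log n),\\
\nL{\chi_nf}^2&=\mp\Im\int\overline f\,\nabla\chi_n\cdot\nabla(\chi_nf)\,dx
=O\bigl(n^{-1}\sqrt{\log n}\bigr).
\end{align*}
Thus $f=0$, which proves essential self-adjointness.

If self-adjoint operators $B_n$ and $B$ have a common core on which
$B_n\psi\to B\psi$, then $e^{iB_n}\to e^{iB}$ strongly
\cite[Theorems VIII.25(a) and VIII.21]{RS1}. The choice $B_n=t_nA_{m_n}$, with
core $C_0^\infty$, gives the continuity in $(m,t)$.

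In terms of the $L^2$ inner product, the equation for $z$ says that
$i\frac{d}{dt}(z,\psi)=(F,\psi)-(z,A_m\psi)$ for $\psi\in C_0^\infty$. After
integration in time, this extends from the core to all $\psi\in D(A_m)$. The
product rule then gives $\frac d{dt}(z,U_m(t)\psi)=-i(F,U_m(t)\psi)$, whence
\eqref{eq:Duhamel}. For the converse, pair \eqref{eq:Duhamel} with $\psi$ and
differentiate. Finally, $U_m(-t)z(t)$ has the same norm as $z(t)$ and has
derivative $-iU_m(-t)F(t)$ in $L^2$. This yields \eqref{eq:L2id}.
\end{proof}

All our a priori bounds and conservation laws come from the next two identities.

\begin{lemma}\label{lem:id}
Let $V\in C(I\times\R^2)$ be real, let $u\in C(I;H^1)$ solve
$i\partial_tu+\frac12\Delta u=Vu$, and set
$J=\Im(\overline u\nabla u)\in C(I;L^1)$.
\begin{enumerate}
\item Let $\phi$ be a real Lipschitz function on $\R^2$, possibly unbounded,
with $\phi|u(0)|^2\in L^1$. Then $\phi|u(t)|^2\in L^1$ for all $t\in I$, and
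\begin{equation}\label{eq:mass}
\frac d{dt}\int\phi|u|^2dx=\int\nabla\phi\cdot J\,dx .
\end{equation}
In particular, $\nL{u(t)}$ is constant.
\item If $V-m\ell\in C(I;W^{1,\infty})$, then
\begin{equation}\label{eq:kin}
\frac d{dt}\nL{\nabla u}^2=-2\int\nabla V\cdot J\,dx .
\end{equation}
If in addition $u(0)\in\HH$, then $u(t)\in\HH$ for all $t\in I$, and
\begin{equation}\label{eq:norm}
\frac d{dt}\nH{u}^2=\int\nabla(\ell-2V)\cdot J\,dx .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume first that $\phi$ has compact support in an open disc $D$. Then
$\phi u\in C(I;H^1_0(D))$, and $u\in C^1(I;H^{-1}(D))$ by the equation. Since
$|a|^2-|b|^2=\Re[(a-b)\overline{(a+b)}]$, difference quotients in time give
\[
\frac d{dt}\int\phi|u|^2dx=2\Re\langle\partial_tu,\phi\overline u\rangle
=\Im\int\nabla u\cdot\nabla(\phi\overline u)\,dx=\int\nabla\phi\cdot J\,dx .
\]
In general we may assume $\phi\ge0$, by taking positive and negative parts. The
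functions $\phi_n=\min\{\phi,(n-|x|)_+\}$ have compact support, are uniformly
Lipschitz, increase with $n$, and equal $\phi$ on any given disc for large $n$.
Integrate the identity for $\phi_n$ from $0$ to $t$, and use monotone
convergence on the left and dominated convergence on the right.

(2) The function $z=\partial_ju\in C(I;L^2)$ solves
\[
i\partial_tz+A_mz=(V-m\ell)z+(\partial_jV)u\in C(I;L^2).
\]
As $V-m\ell$ is real, \eqref{eq:L2id} summed over $j$ is \eqref{eq:kin}. Adding
\eqref{eq:mass} with $\phi=1+\ell$ gives \eqref{eq:norm}.
\end{proof}

We now pass from $L^2$ to $\HH$. We keep track of $m$ because it varies with the
data in \eqref{eq:SP}.

\begin{lemma}\label{lem:group}
The map $(m,t,f)\mapsto U_m(t)f$ is continuous from $\R\times\R\times\HH$ to
$\HH$, and $\nH{U_m(t)f}\le e^{(1+|m|)|t|}\nH f$.
\end{lemma}

\begin{proof}
Fix $f\in\HH$ and put $u(t)=U_m(t)f$. Let $D_hg=(g(\cdot+he_j)-g)/h$. Then
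$D_hu$ solves the equation of Lemma \ref{lem:L2} with
$F=m(D_h\ell)\,u(t,\cdot+he_j)$. Letting $h\to0$ in \eqref{eq:Duhamel}, we
obtain by dominated convergence
\begin{equation}\label{eq:comm}
\partial_ju(t)=U_m(t)\partial_jf-im\int_0^tU_m(t-s)(\partial_j\ell)U_m(s)f\,ds
\end{equation}
in $L^2$. Hence $U_m(t)f$ is a continuous function of $(m,t)$ with values in
$H^1$. Now \eqref{eq:norm} applies with $V=m\ell$:
\[
\nH{u(t)}^2=\nH f^2+(1-2m)\int_0^t\!\!\int\nabla\ell\cdot J\,dx\,ds .
\]
Since $\norm{J}_{L^1}\le\nH u^2$, Gronwall's lemma gives the stated bound. The
same formula shows that $\nH{U_m(t)f}$ is continuous in $(m,t)$. Being locally
bounded in $\HH$ and continuous in $L^2$, the map $(m,t)\mapsto U_m(t)f$ is
weakly continuous in the Hilbert space $\HH$. As its norm is continuous, it is
strongly continuous. Joint continuity in $(m,t,f)$ follows from the bound.
\end{proof}

\subsection{Estimate of the potential}
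\begin{lemma}\label{lem:pot}
For $f,g\in\HH$, the integral defining $R(f,g)$ converges absolutely, with a
bound independent of $x$, and
\begin{align}
\norm{R(f,g)}_{W^{1,\infty}}&\le C|\kappa|\nH f\nH g,\label{eq:R}\\
\norm{\nabla(\log|x|*|f|^2)}_{L^\infty}&\le2\nL f\nL{\nabla f}.\label{eq:force}
\end{align}
\end{lemma}

\begin{proof}
For $f\in C_0^\infty$, polar coordinates centered at $x$ give
\[
\int\frac{|f(y)|^2}{|x-y|}\,dy=\int_0^{2\pi}\!\!\int_0^\infty|f|^2\,dr\,d\theta
=-\int_0^{2\pi}\!\!\int_0^\infty(\partial_r|f|^2)\,r\,dr\,d\theta
\le2\nL f\nL{\nabla f}.
\]
By density and Fatou's lemma, \eqref{eq:Hardy} holds for all $f\in H^1$.

We have $0\le\ell(z)-\log|z|\le\log(1+1/|z|)\le1/|z|$. Moreover,
$\Jbr{a+b}\le2\Jbr a\Jbr b$ implies $|\ell(x-y)-\ell(x)|\le1+\ell(y)$. Therefore
\[
\Bigl|\log\frac{|x-y|}{\Jbr x}\Bigr|\le1+\ell(y)+\frac1{|x-y|},\qquad
\Bigl|\nabla_x\log\frac{|x-y|}{\Jbr x}\Bigr|\le1+\frac1{|x-y|}.
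\]
By the Cauchy-Schwarz inequality and \eqref{eq:Hardy}, the integral of either
right hand side against $|f(y)g(y)|\,dy$ is at most $C\nH f\nH g$. Fubini's
theorem then allows us to take the distributional gradient under the integral
sign, and \eqref{eq:R} follows. In the same way, \eqref{eq:force} follows from
$\bigl|\nabla\log|z|\bigr|=1/|z|$ and \eqref{eq:Hardy}.
\end{proof}

Clearly $\nH{ah}\le C\norm a_{W^{1,\infty}}\nH h$. By \eqref{eq:R}, the
real-trilinear map $(f,g,h)\mapsto R(f,g)h$ is thus bounded on $\HH$, and
$N(f):=R(f,f)f$ satisfies
\begin{equation}\label{eq:Lip}
\nH{N(f)-N(g)}\le C_0(\nH f+\nH g)^2\nH{f-g},
\end{equation}
where $C_0$ depends only on $\lambda$.

\section{Proof of the theorem}\label{sec:proof}
\subsection{Local well-posedness}
\begin{lemma}\label{lem:LWP}
For each $r>0$ there is $T=T(r)>0$ such that \eqref{eq:SP} has a solution
$u\in C([-T,T];\HH)$ whenever $\nH{u_0}\le r$, and $u$ depends continuously on
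such $u_0$. On any interval $I$, there is at most one solution in $C(I;\HH)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:L2}, a function $u\in C(I;\HH)$ solves \eqref{eq:SP} if and
only if it is a fixed point of
\[
Q[u](t)=U_m(t)u_0-i\int_0^tU_m(t-s)N(u(s))\,ds .
\]
Uniqueness thus follows from Lemma \ref{lem:group}, \eqref{eq:Lip}, and
Gronwall's lemma.

Choose $T$ so that $e^{(1+|\kappa|r^2)T}\le2$ and $144C_0r^2T\le1$, and let
$\norm\cdot_T$ be the norm of $C([-T,T];\HH)$. Since $|m|\le|\kappa|r^2$, Lemma
\ref{lem:group} and \eqref{eq:Lip} show that, for $\norm u_T,\norm v_T\le3r$,
\[
\norm{Q[u]}_T\le2r+54C_0r^3T\le3r,\qquad
\norm{Q[u]-Q[v]}_T\le\frac12\norm{u-v}_T .
\]
So $Q$ has a fixed point $u$.

Let $u_{0,n}\to u_0$ in $\HH$ with $\nH{u_{0,n}}\le r$, and define $m_n$, $Q_n$,
and $u_n$ accordingly. Then $m_n\to m$, and
$\norm{u_n-u}_T\le2\norm{Q_n[u]-Q[u]}_T$ by the contraction property of $Q_n$.
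The right hand side tends to zero, because the continuous map of Lemma
\ref{lem:group} is uniformly continuous on compact sets.
\end{proof}

\subsection{Conservation laws and global existence}
\begin{lemma}\label{lem:cons}
Every solution $u\in C(I;\HH)$ of \eqref{eq:SP} solves \eqref{eq:oSP}, conserves
$\nL{u(t)}$ and $E(t)$, and satisfies
\begin{equation}\label{eq:apriori}
\nH{u(t)}\le e^{(1+2|m|)|t|}\nH{u_0}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:R}, both parts of Lemma \ref{lem:id} apply with $V=m\ell+R(u,u)$.
In particular the mass is conserved, so $V=\lambda P$ by \eqref{eq:split}, and
$u$ solves \eqref{eq:oSP}. From \eqref{eq:force} we get
\[
\norm{\nabla V}_{L^\infty}\norm J_{L^1}
\le2|\kappa|\nL u^2\nL{\nabla u}^2=2|m|\nL{\nabla u}^2 .
\]
Hence \eqref{eq:norm} gives $\bigl|\frac d{dt}\nH u^2\bigr|\le(1+4|m|)\nH u^2$,
which implies \eqref{eq:apriori}.

Next write $2E=\nL{\nabla u}^2+W$, where $W(t)=\int V(t)|u(t)|^2dx$. The kernel
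$\log|x-y|$ is symmetric, so $\int V(t)|u(s)|^2dx=\int V(s)|u(t)|^2dx$; the
double integrals converge absolutely by Lemma \ref{lem:pot}. For fixed $s$ and
$t$, we apply \eqref{eq:mass} to $\phi=V(t)+V(s)$, which is Lipschitz and
$O(1+\ell)$:
\begin{align*}
W(t)-W(s)&=\int\bigl(V(t)+V(s)\bigr)\bigl(|u(t)|^2-|u(s)|^2\bigr)dx\\
&=\int_s^t\!\!\int\nabla\bigl(V(t)+V(s)\bigr)\cdot J(\tau)\,dx\,d\tau .
\end{align*}
Divide by $t-s$ and let $s\to t$. As $\nabla V\in C(I;L^\infty)$ and
$J\in C(I;L^1)$, we obtain $W'=2\int\nabla V\cdot J\,dx$. Together with
\eqref{eq:kin}, this gives $E'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $r_0,T_0>0$ and put $r=r_0\exp\bigl((1+2|\kappa|r_0^2)T_0\bigr)$. If
$\nH{u_0}\le r_0$, then \eqref{eq:apriori} gives $\nH{u(t)}\le r$ for
$|t|\le T_0$, as long as the solution exists. By conservation of mass, taking
$u(t)$ as new data does not change $m$. Hence a fixed finite number of
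applications of Lemma \ref{lem:LWP}, with time step $T(r)$, produces a solution
on $[-T_0,T_0]$ which depends continuously on $u_0$. As $r_0$ and $T_0$ are
arbitrary, the theorem follows from the uniqueness in Lemma \ref{lem:LWP} and
the conservation laws in Lemma \ref{lem:cons}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $u\in C(I;\HH)$ solve \eqref{eq:oSP}. The potential $\lambda P$ is real and
continuous by \eqref{eq:split} and \eqref{eq:R}, so the mass is conserved by
Lemma \ref{lem:id}(1). Then \eqref{eq:split} shows that $u$ solves
\eqref{eq:SP}. In view of Lemma \ref{lem:cons}, the two problems have the same
solutions in $C(I;\HH)$.
\end{proof}

\begin{remark}
The local existence lemma of \cite{Ma11} also asserts that $u$ is $C^1$ with
values in $\HH^*$, and that $u\in L^q_{\mathrm{loc}}(\R;L^p)$ for admissible
pairs $(q,p)$. The first property follows from the equation, since
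$A_m:\HH\to\HH^*$ is bounded. The second follows from the embedding
$H^1(\R^2)\subset L^p(\R^2)$, $2\le p<\infty$.
\end{remark}

\end{document}
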